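\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb, enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Prob}{\mathbb{P}}

\title{\textbf{A weighted localized Caro--Wei bound\\ with the sharp leading constant}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $c(v)$ be the order of a largest clique containing a vertex $v$. The local fractional Reed conjecture of Kelly and Postle asserts that every graph has a random independent set containing each vertex $v$ with probability at least $2/(\deg(v)+1+c(v))$. Abiad, Kumar and Pragada (2026) proved the corresponding bound on the independence number. We prove the conjecture up to the coefficient of $c(v)$: every graph admits the probabilities $2/(\deg(v)+1+Cc(v))$, where $C$ is an absolute constant. The numerator $2$ is best possible, and the bound is asymptotically the conjectured one whenever $c(v)=o(\deg(v))$. We also show that the numerator can be raised above $2$ at all vertices not attached to a nearly isolated almost-clique. At such vertices the conjectured probability is therefore exceeded as soon as $c(v)/\deg(v)$ is below a constant. Both results come from a Motzkin--Straus type inequality for the weighted independence number. The full conjecture, $C=1$, remains open.\\

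\noindent
\textbf{Keywords:} Weighted independence number, Local clique number, Local demands, Reed's conjecture, Motzkin--Straus inequality

\noindent
\textbf{MSC2020:} 05C69, 05C72, 05C35
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. For a graph $G=(V,E)$ we write $A(G)$, $\Delta(G)$, $\omega(G)$ and $\alpha(G)$ for its adjacency matrix, maximum degree, clique number and independence number. A vertex $v$ has degree $\deg(v)$ and closed neighbourhood $N[v]$, and $c(v)$ is the maximum order of a clique through $v$. For $J\subseteq V$, put $N[J]=\bigcup_{v\in J}N[v]$.

For $x\in\mathbb{R}^V$ and $S\subseteq V$, let $x(S)=\sum_{v\in S}x_v$, and let $x_S$ be the vector that agrees with $x$ on $S$ and vanishes elsewhere. For non-negative vectors $w$ and $x$, define
\[
\alpha_w(G)=\max\{w(J): J \text{ is independent}\},\qquad
\omega_x(v)=\max\{x(K): K\text{ is a clique, } v\in K\}.
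\]

\subsection{The Caro--Wei bound and local demands}

Caro \cite{Caro} and Wei \cite{Wei} proved that $\alpha(G)\ge\sum_v 1/(\deg(v)+1)$, and Fajtlowicz \cite{Faj} proved that $\alpha(G)\ge 2|V|/(\Delta(G)+1+\omega(G))$. A common strengthening, conjectured by Brause, Randerath, Rautenbach and Schiermeyer \cite{BRRS}, was established recently.

\begin{theorem}[Abiad--Kumar--Pragada \cite{AKP}]\label{thm:AKP}
Every graph $G$ satisfies
\[\alpha(G)\ge\sum_{v\in V}\frac{2}{\deg(v)+1+c(v)}.\]
\end{theorem}

One would like each vertex to receive its own term of such a sum. By linear programming duality, this is a question about weighted independent sets.

\begin{theorem}[see \cite{DSV,KP}]\label{thm:duality}
Let $\phi\in\mathbb{R}^V$ be non-negative. Then $G$ has a random independent set $\mathbf{I}$ with $\Prob(v\in \mathbf{I})\ge \phi_v$ for all $v$ if and only if $\alpha_w(G)\ge\sum_v w_v\phi_v$ for all non-negative $w$.
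\end{theorem}

The numbers $\phi_v$ are called \emph{local demands}. The Caro--Wei demands $1/(\deg(v)+1)$ can always be met \cite{STY}. So can the constant demand $2/(\Delta(G)+1+\omega(G))$; this is the fractional version \cite{MR} of Reed's conjecture \cite{Reed}. The following conjecture contains the last statement and Theorem \ref{thm:AKP}.

\begin{conjecture}[Kelly--Postle \cite{KP}]\label{conj:KP}
Every graph has a random independent set $\mathbf{I}$ with
\[\Prob(v\in \mathbf{I})\ge\frac{2}{\deg(v)+1+c(v)}\qquad (v\in V).\]
\end{conjecture}

Kelly and Postle proved Conjecture \ref{conj:KP} for perfect graphs, and for graphs in which every $c(v)$ is at most a small fixed power of $\deg(v)$. For bounded clique number, demands of order $\log\deg(v)/\deg(v)$ can be met, by Martinsson and Steiner \cite{MS} in the triangle-free case and by Davies, Dhawan, Methuku, Nguyen and Seo \cite{DDMNS} in general. These results do not reach general graphs in which $c(v)$ is, say, $\deg(v)^{0.9}$ or a small multiple of $\deg(v)$. In that range the conjecture asks for about twice the Caro--Wei demand, and no more is possible.

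Our main result gives this factor $2$ for all graphs, with the conjectured linear dependence on the local clique number.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that every graph has a random independent set $\mathbf{I}$ with
\[\Prob(v\in \mathbf{I})\ge\frac{2}{\deg(v)+1+Cc(v)}\qquad (v\in V).\]
\end{theorem}

Thus every non-isolated vertex receives at least a $1-O(c(v)/\deg(v))$ fraction of its conjectured demand, whatever the rest of the graph looks like. The numerator cannot be increased for any value of $C$ (Proposition \ref{prop:sharp}). Our constant $C$ is very large, so we do not prove Conjecture \ref{conj:KP} in full, nor do we reprove Theorem \ref{thm:AKP}.

\subsection{Stability}

Our second result identifies what prevents a numerator larger than $2$. A non-empty set $Q\subseteq V$ is a \emph{$\delta$-almost-clique} if $|N[v]\,\triangle\, Q|\le\delta|Q|$ for every $v\in Q$. Such a set is nearly complete and nearly isolated, like the dense sets in Reed's decomposition \cite{MR,Reed}. A vertex $y$ is \emph{$\delta$-attached} if $|N[y]\cap Q|\ge(1-\delta)|Q|$ for some $\delta$-almost-clique $Q$.

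\begin{theorem}\label{thm:stability}
For every $\delta>0$ there are $\rho,C>0$ such that every graph has a random independent set $\mathbf{I}$ with
\[
\Prob(v\in \mathbf{I})\ge
\begin{cases}
\dfrac{2}{\deg(v)+1+Cc(v)} & \text{if $v$ is $\delta$-attached},\\[12pt]
\dfrac{2+\rho}{\deg(v)+1+Cc(v)} & \text{otherwise}.
\end{cases}
\]
\end{theorem}

If $v$ is not $\delta$-attached and $c(v)\le\frac{\rho}{2C}(\deg(v)+1)$, then this probability is at least $2/(\deg(v)+1)$. In particular, Conjecture \ref{conj:KP} holds for all graphs with no $\delta$-almost-clique in which every $c(v)$ obeys this linear bound.

\subsection{A weighted Motzkin--Straus inequality}

Theorem \ref{thm:AKP} is deduced in \cite{AKP} from the following relative of the Motzkin--Straus theorem \cite{MoSt}: for non-negative $x$,
\begin{equation}\label{eq:AKP}
\alpha(G)\cdot x^\top\bigl(I+A(G)+\diag(c(v))\bigr)x\ge 2\Bigl(\sum_v x_v\Bigr)^2 .
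\end{equation}
The classical theorem has a weighted version \cite{GHPR}. However, the natural weighted version of \eqref{eq:AKP} is false, even if $\diag(c(v))$ is multiplied by a constant (Proposition \ref{prop:sharp}). The remedy is to measure the cliques by $x$ itself.

\begin{theorem}\label{thm:MS}
There is an absolute constant $C_0$ such that for every graph $G$ and all non-negative $w,x\in\mathbb{R}^V$,
\[
\alpha_w(G)\Bigl(x^\top (I+A(G))x+C_0\sum_v x_v\,\omega_x(v)\Bigr)\ge 2\Bigl(\sum_v\sqrt{w_v}\,x_v\Bigr)^2 .
\]
\end{theorem}

We prove a stronger form of Theorem \ref{thm:MS} in Section \ref{sec:MS}, and derive Theorems \ref{thm:main} and \ref{thm:stability} in Section \ref{sec:demands}.

The exchange argument in \cite{AKP} uses that the private neighbours of a vertex in a maximum independent set form a clique. This fails with weights, and we argue by induction instead. Deleting a neighbourhood and reweighting the remaining vertices is the method of Martinsson and Steiner \cite{MS}. Running such an induction at the maximizer of a potential with an entropy term is an idea from \cite{Davies,OAI}; see \cite{DDMNS} for a weighted variant. Those arguments insert one vertex at a time. To obtain the sharp constant, we locate a nearly complete set on which inserting one vertex is not enough, and insert a non-adjacent pair there. The role of density $\frac12$ in this step is borrowed from Ramsey--Tur\'an theory \cite{BE,EHSS}.

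\section{A Motzkin--Straus type inequality for the weighted independence number}\label{sec:MS}

Throughout this section,
\[ B=I+A(G),\qquad \ip{a}{b}=a^\top Bb,\qquad q(a)=\ip aa .\]
Note that $|\ip ab|\le\|a\|_1\|b\|_1$, and that $\ip ab\ge0$ when $a,b\ge 0$.

Let $s,m\in\mathbb{R}^V$ be positive. A vertex $y$ is \emph{$\tau$-trapped} if there is a probability vector $\nu$ on $V$ such that
\begin{equation}\label{eq:trapped}
\nu_v\le(1+\tau)\frac{m_v}{s_v}\quad(v\in V),\qquad \nu(N[u])\ge1-\tau\quad(u\in\supp(\nu)\cup\{y\}).
\end{equation}

\begin{theorem}\label{thm:tech}
For every $\tau\in(0,1)$ there are $\beta,C_0>0$ with the following property. Let $G$ be a graph, let $s,m\in\mathbb{R}^V$ be positive, and put $w_v=s_v^2$. Let $\beta_v=0$ if $v$ is $\tau$-trapped and $\beta_v=\beta$ otherwise. Then
\[
\alpha_w(G)\ge 2\sum_{v\in V} m_v\Bigl(2(1+\beta_v)s_v-m(N[v])-C_0\,\omega_m(v)\Bigr).
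\]
\end{theorem}

Theorem \ref{thm:MS} follows by taking $\tau=\frac12$, dropping the $\beta_v$, setting $m=tx$ and optimizing $t>0$. Zero entries of $w$ and $x$ are covered by continuity.

We need two lemmas. The second is the weak regularity lemma of Frieze and Kannan \cite{FK}, with vertex weights.

\begin{lemma}\label{lem:ineq}
Let $r>0$, let $f,f',t\ge0$, put $z=f+f'$, and let $0\le\lambda\le1$.
\begin{enumerate}[$(i)$]
\item If $f\ge r$, then $\frac12(r+f)^2-r^2-\sqrt r f^{3/2}\ge\frac12r(f-r)$.
\item $\frac12(r+f)^2+\frac12(r+f')^2-\sqrt r\,z^{3/2}\ge r^2+z\bigl(\sqrt r-\frac12\sqrt z\bigr)^2$.
\item $\sqrt t\,f^{3/2}\le\frac{\sqrt{27}}{16}(t+f)^2$.
\item $\lambda\bigl(\sqrt{2-2\lambda^2}-1\bigr)\le\frac18$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $(i)$, write $f=ra^2$ with $a\ge1$. The two sides differ by $\frac12r^2a^2(a-1)^2$. Part $(ii)$ follows from $f^2+f'^2\ge z^2/2$, and $(iii)$ is the AM--GM inequality for $t,\frac f3,\frac f3,\frac f3$. For $(iv)$, the inequality $\sqrt a\le\frac58+\frac25a$ bounds the left side by $\lambda(\frac{17}{40}-\frac45\lambda^2)$, whose maximum is less than $0.12$.
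\end{proof}

\begin{lemma}\label{lem:FK}
Let $x$ be positive on $P\subseteq V$, and let $\kappa>0$. Then $P$ has a partition into at most $4^{\lceil\kappa^{-2}\rceil}$ classes such that $|q(a)|\le 4D^2\kappa\,x(P)^2$ whenever $a$ is supported on $P$, has sum zero on each class, and satisfies $|a_v|\le Dx_v$ for all $v$.
\end{lemma}

\begin{proof}
Given a partition of $P$, let $\bar B$ be obtained by averaging $B$ over each pair of classes, with weights $x_ux_v$. Start with the trivial partition. While some $S,T\subseteq P$ satisfy $|x_S^\top(B-\bar B)x_T|>\kappa x(P)^2$, refine by $S$ and $T$. By Cauchy--Schwarz, each step increases $\sum_{u,v\in P}x_ux_v\bar B_{uv}^2\le x(P)^2$ by more than $\kappa^2x(P)^2$, so there are at most $\kappa^{-2}$ steps. For the final partition, $q(a)=a^\top(B-\bar B)a$. The positive and negative parts of $a/D$ are convex combinations of vectors $x_S$, and the bound follows.
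\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tech}]
Let $\theta>0$ be sufficiently small in terms of $\tau$, and define
\begin{gather*}
\mu=\theta^2,\qquad k=2\cdot4^{\lceil256\mu^{-14}\rceil},\qquad \gamma=\frac{\mu^2}{10k},\qquad \Lambda=\gamma^{-3\gamma^{-3}},\\
\varepsilon=\frac{\mu}{2\Lambda^3},\qquad \beta=\varepsilon\mu,\qquad C_0=\Lambda e^{3/\varepsilon}.
\end{gather*}
All constants hidden by $O(\cdot)$ are absolute. Write $\log_+t=\log\max\{t,1\}$, and for $x\ge0$ put
\[
\Psi(x)=\sum_v x_v\Bigl(2(1+\beta_v)s_v-C_0\omega_m(v)-\varepsilon s_v\log_+\frac{x_v}{m_v}\Bigr)-q(x).
\]
We show that $2\Psi(x)\le\alpha_w(G[U])$ whenever $\supp(x)\subseteq U\subseteq V$. The theorem is the case $U=V$, $x=m$.

Suppose not, and let $U$ be a minimal set for which this fails. Since $\Psi(x)\le\sum_v(3s_vx_v-x_v^2)$, some $x$ maximizes $\Psi$ among the non-negative vectors supported on $U$. Fix this $x$. By minimality, $\supp(x)=U\ne\emptyset$. Scaling $s$, $m$ and $x$ by a common factor, we may assume that $\max_{v\in U}s_v=1$.

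From now on, all vertices and neighbourhoods are taken in $G[U]$, while the numbers $\beta_v$ and $\omega_m(v)$ keep their original values. We call $x(S)$ the \emph{mass} of $S$. Define
\[
d_v=x(N[v]),\qquad \ell_v=\log_+\frac{x_v}{m_v},\qquad
\eta_v=2(1+\beta_v)s_v-C_0\omega_m(v)-\varepsilon s_v\ell_v-2d_v .
\]
A vector $h\in\mathbb{R}^U$ is \emph{tame} if $\|h\|_1\le\Lambda$ and $|h_v|\le\Lambda x_v$ for all $v$.

\begin{claim}\label{cl:basic}
The following hold.
\begin{enumerate}[$(i)$]
\item For all $v$, we have $0\le\eta_v\le\varepsilon$, $d_v\le s_v+\beta$ and $\Lambda\omega_x(v)\le C_0\omega_m(v)\le3$. In particular, every clique has mass at most $3/\Lambda$.
\item Every tame $h$ satisfies $q(h)\ge-\mu$.
\item Let $J$ be a non-empty independent set, and let $h\ge-x$ be tame with $h=-x$ on $N[J]$. Then
\[\tfrac12w(J)<\Psi(x)-\Psi(x+h)\le q(h)+\mu .\]
\end{enumerate}
\end{claim}

\begin{proof}
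Each one-sided partial derivative of $\Psi$ at $x$ in coordinate $v$ equals $\eta_v$ or $\eta_v-\varepsilon s_v$. Maximality gives $0\le\eta_v\le\varepsilon s_v$. From $\eta_v\ge0$ we obtain $d_v\le(1+\beta)s_v$, $C_0\omega_m(v)\le3$ and $\ell_v\le3/\varepsilon$. The last bound says that $x\le e^{3/\varepsilon}m$, and $(i)$ follows.

For $h\ge-x$, put $\ell'_v=\log_+((x_v+h_v)/m_v)$. Expanding $\Psi$ gives
\begin{equation}\label{eq:expand}
\Psi(x)-\Psi(x+h)=q(h)-\sum_vh_v\eta_v+\varepsilon\sum_vs_v(x_v+h_v)(\ell_v'-\ell_v).
\end{equation}
Let $h$ be tame. If $h_v\le0$, then $\ell'_v\le\ell_v$. If $h_v>0$, then $(x_v+h_v)(\ell'_v-\ell_v)\le(x_v+h_v)h_v/x_v\le2\Lambda h_v$. Hence
\begin{equation}\label{eq:loss}
0\le\Psi(x)-\Psi(x+h)\le q(h)+2\varepsilon\Lambda\|h\|_1 .
\end{equation}
For an arbitrary tame $h$, applying \eqref{eq:loss} to $h/\Lambda$ proves $(ii)$.

In $(iii)$, the upper bound follows from \eqref{eq:loss}. For the lower bound, $x+h$ is supported on $U\setminus N[J]$, so the minimality of $U$ gives
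\[2\Psi(x+h)\le\alpha_w(G[U\setminus N[J]])\le\alpha_w(G[U])-w(J)<2\Psi(x)-w(J).\qedhere\]
\end{proof}

Every vector to which we apply the claim will have norm $\|\cdot\|_1$ of order $O(1)$ and entries bounded by $O(\gamma\Lambda)x_v$. Such vectors and their sums are tame. We use the claim in two ways. First, for $J$ and $h$ as in $(iii)$ with $|J|\le3$,
\begin{equation}\label{eq:move}
\frac12\sum_{u\in J}d_u^2\le q(h)+O(\theta).
\end{equation}
Second, call $a$ \emph{negligible} if $q(a)\le O(\theta^2)$. Expanding $q(a\pm\theta b)\ge-\theta^2$ shows that
\begin{equation}\label{eq:negligible}
\ip ab=O(\theta)\quad\text{and}\quad q(a+b)=q(b)+O(\theta)\qquad\text{whenever $a$ is negligible}.
\end{equation}

Our goal is to find a nearly complete set $M$ on which a well-chosen pair contradicts Claim \ref{cl:basic}$(iii)$. We begin with a set of vertices whose neighbourhoods look alike.

\begin{claim}\label{cl:X}
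There is a set $X$ of mass at least $1/(\gamma^2\Lambda)$ such that
\[
W(v)=\frac{x(N[v]\cap X)}{x(X)}\qquad\text{and}\qquad\sigma=\sum_vx_vW(v)^2
\]
have the following properties.
\begin{enumerate}[$(i)$]
\item $\sum_vx_vW(v)\le2$ and $\sigma\ge\frac14-O(\theta)$.
\item Every $R\subseteq U$ satisfies $q(x_R)\le\sqrt\sigma\,x(R)^{3/2}+\gamma^2$.
\item For every $T\subseteq U$, all $u\in X$ outside a set of mass at most $2\gamma x(X)$ satisfy
\begin{equation}\label{eq:typical}
\Bigl|x(N[u]\cap T)-\sum_{v\in T}x_vW(v)\Bigr|\le\gamma\sqrt{x(T)} .
\end{equation}
\end{enumerate}
\end{claim}

\begin{proof}
Choose $v_0$ with $s_{v_0}=1$. Claim \ref{cl:basic}$(iii)$ with $J=\{v_0\}$ and $h=-x_{N[v_0]}$ gives
\begin{equation}\label{eq:heaviest}
q(x_{N[v_0]})\ge\tfrac12-\mu ,
\end{equation}
so $x(U)\ge\frac12$. For non-empty $Y\subseteq U$, define $W_Y$ and $\sigma(Y)$ as in the statement, with $Y$ in place of $X$. Then
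\[\sigma(Y)\le\sum_vx_vW_Y(v)=\sum_{u\in Y}\frac{x_ud_u}{x(Y)}\le2 .\]
The numbers $\sigma_j=\max\{\sigma(Y):x(Y)\ge\gamma^j\}$ are non-decreasing in $j$. Hence $\sigma_{j+1}\le\sigma_j+\gamma^3$ for some $1\le j\le\lceil2\gamma^{-3}\rceil$. Let $X$ attain $\sigma_j$. Then $x(X)\ge\gamma^j\ge1/(\gamma^2\Lambda)$.

Part $(ii)$ is trivial if $x(R)<\gamma$. Otherwise $\sigma(R)\le\sigma$, and Cauchy--Schwarz gives
\[q(x_R)=x(R)\sum_{v\in R}x_vW_R(v)\le x(R)^{3/2}\sqrt{\sigma(R)}.\]
Together with \eqref{eq:heaviest} and $d_{v_0}\le1+\beta$, this also completes $(i)$.

If $(iii)$ fails, then vertices of total mass at least $\gamma x(X)$ violate \eqref{eq:typical} in the same direction. Single vertices have mass at most $3/\Lambda\le\gamma x(X)$. So some set $X'$ of these vertices has mass $\pi x(X)$ with $\gamma\le\pi\le2\gamma$. Put $X''=X\setminus X'$. Both $X'$ and $X''$ have mass at least $\gamma^{j+1}$, and $W=\pi W_{X'}+(1-\pi)W_{X''}$. Therefore
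\[
\pi\sum_vx_v\bigl(W_{X'}(v)-W(v)\bigr)^2\le\pi\sigma(X')+(1-\pi)\sigma(X'')-\sigma\le\gamma^3 .
\]
By Cauchy--Schwarz, $\bigl|\sum_{v\in T}x_v(W_{X'}(v)-W(v))\bigr|\le\gamma\sqrt{x(T)}$. But $\sum_{v\in T}x_vW_{X'}(v)$ is a weighted average of $x(N[u]\cap T)$ over $u\in X'$, a contradiction.
\end{proof}

Split $U$ according to the density towards $X$:
\[
Q=\{v:W(v)\ge1-\mu\},\qquad P=\{v:\mu<W(v)<1-\mu\},\qquad F=\{v:W(v)\le\mu\}.
\]
Put
\[\zeta=x(Q),\qquad p=\sum_{v\in P}x_vW(v),\qquad r=\zeta+p .\]
By Claim \ref{cl:X}$(i)$, we have $\zeta\le3$ and $x(P)\le2/\mu$. If $x(P)\ge\mu$, let $\lambda$ be the largest number such that $P^*=\{v\in P:W(v)\ge\lambda\}$ has mass at least $\mu$. Otherwise put $\lambda=0$ and $P^*=\emptyset$. In both cases the vertices of $P$ with $W(v)>\lambda$ have mass less than $\mu$. Consequently
\begin{equation}\label{eq:sigma}
\sigma\le\zeta+\lambda p+3\mu\le r+3\mu,\qquad\text{and so}\qquad r\ge\tfrac15 .
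\end{equation}

Let $\xi=x_X/x(X)$, so that $B\xi=W$. If $b\ge0$ is supported on $Q$, then $\ip b\xi\ge(1-\mu)\|b\|_1$, whence
\begin{equation}\label{eq:twins}
q\bigl(b-\|b\|_1\xi\bigr)\le2\mu\|b\|_1^2 .
\end{equation}
In particular $x_Q-\zeta\xi$ is negligible. By \eqref{eq:negligible}, every vector $b$ of the size specified after Claim \ref{cl:basic} satisfies
\begin{equation}\label{eq:Qb}
\ip{x_Q}{b}=\zeta\sum_vb_vW(v)+O(\theta).
\end{equation}

Apply Lemma \ref{lem:FK} to $P$ with $\kappa=\mu^7/16$, and refine the partition by the set
\[P'=\{v\in P:W(v)>0.49\}.\]
There are at most $k$ classes. Call a class \emph{large} if its mass is at least $\mu/k$. The union $P_0$ of the other classes has mass at most $\mu$.

The partition lets us compensate for deleted vertices of $P$. Let $x(S)=O(1)$, and consider any family of classes $T$ with $x(T\setminus S)\ge\frac\mu2x(T)$. For each class in the family, put
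\[
a_v=-x_v\quad(v\in T\cap S),\qquad a_v=\frac{x(T\cap S)}{x(T\setminus S)}\,x_v\quad(v\in T\setminus S),
\]
and put $a_v=0$ elsewhere. We say that $a$ \emph{restores} these classes after deleting $S$. It has sum zero on each class, $\|a\|_1\le2x(S)$, and $|a_v|\le\mu^{-2}x_v$. By Lemma \ref{lem:FK}, $q(a)\le\mu$, so $a$ is negligible.

Call $u\in X$ \emph{typical} if \eqref{eq:typical} holds for $T=Q$, for $T=P^*$ and for every class $T$. The typical vertices have mass at least $x(X)/2$. For a typical $u$, put $F_u=N[u]\cap F$ and $f_u=x(F_u)$. By the choice of $\gamma$,
\begin{equation}\label{eq:degree}
d_u=r+f_u+O(\mu),
\end{equation}
and if $T$ is $P^*$ or a large class, then
\begin{equation}\label{eq:classes}
x(N[u]\cap T)\le\sum_{v\in T}x_v\Bigl(W(v)+\frac\mu2\Bigr).
\end{equation}

\begin{claim}\label{cl:Q}
We have $\zeta\ge\frac18$, $\lambda<0.8$ and $\sigma\le\frac98\zeta+O(\theta)$.
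\end{claim}

\begin{proof}
Let $u$ be typical and write $f=f_u$. By \eqref{eq:classes}, some $a$ restores all large classes after deleting $N[u]$. If $P^*\neq\emptyset$, then $x(P^*\setminus N[u])\ge\mu^2/2$, and we let $b$ be the multiple of $x_{P^*\setminus N[u]}$ with $\|b\|_1=\lambda\zeta$. Otherwise let $b=0$. Take $J=\{u\}$ and
\[h=a+b-x_Q-x_{F_u}-x_{P_0}.\]
By \eqref{eq:Qb}, $\ip{x_Q}{x_{F_u}}=O(\theta)$ and $\ip{x_Q}{b}\ge\lambda^2\zeta^2-O(\theta)$. Also $q(x_Q)\le\zeta^2$, $q(b)\le\lambda^2\zeta^2$ and $\ip{x_{F_u}}b\ge0$. So \eqref{eq:move}, \eqref{eq:negligible} and \eqref{eq:degree} give
\begin{equation}\label{eq:single}
\tfrac12(r+f)^2\le(1-\lambda^2)\zeta^2+q(x_{F_u})+O(\theta).
\end{equation}
By Claim \ref{cl:X}$(ii)$ and \eqref{eq:sigma}, $q(x_{F_u})\le\sqrt rf^{3/2}+O(\theta)$. Since $\zeta\le r$, Lemma \ref{lem:ineq}$(i)$ yields $f\le r+O(\theta)\le2r$. Thus $\frac12(r+f)^2-f^2\ge\frac12r^2$. Using $q(x_{F_u})\le f^2$ in \eqref{eq:single}, we obtain
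\[
\zeta+p=r\le\sqrt{2-2\lambda^2}\,\zeta+O(\theta).
\]
As $r\ge\frac15$ and $r\ge\zeta$, this gives $\zeta\ge\frac18$ and $\lambda<0.8$. With Lemma \ref{lem:ineq}$(iv)$, it also gives $\lambda p\le\frac18\zeta+O(\theta)$. The bound on $\sigma$ now follows from \eqref{eq:sigma}.
\end{proof}

For $y\in U$ let $t_y=x(N[y]\cap Q)$, and define
\[M=\{y\in U:t_y>\zeta-\mu\}.\]
The next claim shows that every other vertex sees less than half of $Q$.

\begin{claim}\label{cl:gap}
Every $y\notin M$ satisfies $t_y<0.48\zeta$. Moreover, $x(P')=O(\theta)$.
\end{claim}

\begin{proof}
Suppose that $y\notin M$ and $t=t_y\ge0.48\zeta$. Since $x(Q\setminus N[y])\ge\mu$, we may let $b$ be the multiple of $x_{Q\setminus N[y]}$ with $\|b\|_1=t$. Take $J=\{y\}$ and $h=b-x_{N[y]}$. By \eqref{eq:twins}, both $b-t\xi$ and $x_{N[y]\cap Q}-t\xi$ are negligible, so $q(h)=q(x_{N[y]\setminus Q})+O(\theta)$.

Put $f=d_y-t$. Claim \ref{cl:Q} gives $\sigma\le\frac{75}{32}t+O(\theta)$. By \eqref{eq:move}, Claim \ref{cl:X}$(ii)$ and Lemma \ref{lem:ineq}$(iii)$,
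\[
\tfrac12(t+f)^2\le\sqrt{\tfrac{75}{32}}\,\sqrt t\,f^{3/2}+O(\theta)\le0.498\,(t+f)^2+O(\theta).
\]
This is impossible, because $t\ge0.06$.

For the second assertion, note that $x(P')=O(1)$ by Claim \ref{cl:X}$(i)$. So \eqref{eq:Qb} gives
\[\sum_{v\in T}x_v\bigl(t_v-\zeta W(v)\bigr)=O(\theta)\qquad(T\subseteq P').\]
On $P'\setminus M$ we have $t_v-\zeta W(v)\le-0.01\zeta$. On the part of $P'\cap M$ where $W(v)\le0.8$, we have $t_v-\zeta W(v)\ge0.2\zeta-\mu$. Both sets therefore have mass $O(\theta)$. The rest of $P'$ has mass less than $\mu$, since $\lambda<0.8$.
\end{proof}

Put $Z=x(M)$, and for $y\in U$ put
\[n_y=x(N[y]\cap M),\qquad e_y=x(N[y]\setminus M).\]

\begin{claim}\label{cl:M}
The following hold.
\begin{enumerate}[$(i)$]
\item $\frac19\le Z\le4$, and $n_y\le0.49Z$ for all $y\notin M$.
\item If $y\in M$ has a non-neighbour in $M\setminus\{y\}$, then $e_y=O(\theta)$.
\item $M$ contains no independent set of size three.
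\end{enumerate}
\end{claim}

\begin{proof}
The typical vertices have mass more than $3/\Lambda$, so two of them, $u$ and $u'$, are non-adjacent. Let $S=N[u]\cup N[u']$. By \eqref{eq:classes}, every large class $T$ disjoint from $P'$ satisfies $x(T\cap S)\le(0.98+\mu)x(T)$. Let $a$ restore these classes after deleting $S$, and take
\[J=\{u,u'\},\qquad h=a-x_Q-x_{F\cap S}-x_{P_0\cup P'}.\]
Here $x(P_0\cup P')=O(\theta)$, and $\ip{x_Q}{x_{F\cap S}}=O(\theta)$ by \eqref{eq:Qb}. With $z=f_u+f_{u'}$, inequality \eqref{eq:move} and Claim \ref{cl:X}$(ii)$ give
\[
\tfrac12(r+f_u)^2+\tfrac12(r+f_{u'})^2\le\zeta^2+\sqrt r\,z^{3/2}+O(\theta).
\]
By Lemma \ref{lem:ineq}$(ii)$, $r^2\le\zeta^2+O(\theta)$, so $p=O(\theta)$. Hence $\sigma\le\zeta+O(\theta)$ by \eqref{eq:sigma}, and \eqref{eq:Qb} gives
\begin{equation}\label{eq:isolated}
\ip{x_Q}{x_R}=O(\theta)\qquad\text{whenever } R\cap Q=\emptyset \text{ and } x(R)=O(1).
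\end{equation}

We next compare $M$ with $Q$. We have $\sum_vx_vt_v=\sum_{v\in Q}x_vd_v\le2\zeta$, and $t_v\ge\zeta/2$ on $M$. So $Z\le4$, and \eqref{eq:isolated} with $R=M\setminus Q$ gives $x(M\setminus Q)=O(\theta)$. By \eqref{eq:Qb}, $\sum_{v\in Q}x_v(\zeta-t_v)=O(\theta)$, so Claim \ref{cl:gap} gives $x(Q\setminus M)=O(\theta)$. It follows that $Z=\zeta+O(\theta)$ and $n_y=t_y+O(\theta)$ for all $y$. This proves $(i)$. It also shows that $d_y=Z+e_y+O(\theta)$ for $y\in M$, and that \eqref{eq:isolated} holds with $M$ in place of $Q$.

Now let $J\subseteq M$ be independent with $1\le|J|\le3$, and put $z=\sum_{y\in J}e_y$. Applying \eqref{eq:move} with $h=-x_{M\cup N[J]}$, and then Claim \ref{cl:X}$(ii)$, we get
\begin{equation}\label{eq:inM}
\frac12\sum_{y\in J}(Z+e_y)^2\le Z^2+\sqrt Z\,z^{3/2}+O(\theta).
\end{equation}
For $|J|=1$, Lemma \ref{lem:ineq}$(i)$ gives $e_y\le Z+O(\theta)$ for every $y\in M$. For $|J|=2$, we thus have $z\le2Z+O(\theta)$, while Lemma \ref{lem:ineq}$(ii)$ gives $z(\sqrt Z-\frac12\sqrt z)^2=O(\theta)$. Hence $z=O(\theta)$, which is $(ii)$. For $|J|=3$, part $(ii)$ and \eqref{eq:inM} would give $\frac32Z^2\le Z^2+O(\theta)$. This proves $(iii)$.
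\end{proof}

We now insert one more pair. This time no error of order $\theta$ can be afforded, so the pair must be chosen with care.

Let $K$ be a clique of maximum mass in $M$, and put $\omega=x(K)\le3/\Lambda$. By Claim \ref{cl:M}$(iii)$, the set $M\setminus N[y]$ is a clique for each $y\in M$. Put $g_y=s_y-e_y$. Using Claim \ref{cl:basic}$(i)$,
\begin{equation}\label{eq:g}
n_y\ge Z-\omega\qquad\text{and}\qquad \tfrac1{10}\le Z-\omega-\beta\le g_y\le1\qquad(y\in M).
\end{equation}
List $M$ in non-increasing order of $g_y$, and let $H$ be the longest initial segment that is a clique. Since $Z>\omega$, there is a next vertex $u'$, and it is non-adjacent to some $u\in H$. Put $g=g_{u'}$. Then $g_u\ge g$, and $g_y\le g$ on $M\setminus H$.

\begin{claim}\label{cl:final}
We have
\[(g-Z)^2+\varepsilon\sum_{y\in M}x_ys_y\ell_y<2\sum_{y\in M}\beta_yx_ys_y .\]
\end{claim}

\begin{proof}
Let $J=\{u,u'\}$, $R=N[J]\setminus M$ and $z=e_u+e_{u'}$. Then $x(R)\le z=O(\theta)$, and
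\[\tfrac12w(J)\ge\tfrac12(g+e_u)^2+\tfrac12(g+e_{u'})^2\ge g^2+gz .\]
Take $h=-x_{M\cup R}$. The last sum in \eqref{eq:expand} vanishes, so Claim \ref{cl:basic}$(iii)$ gives
\[
g^2+gz<\sum_{y\in M}x_y(n_y+\eta_y)+\sum_{y\in R}x_y(2n_y+\eta_y)+q(x_R).
\]
By Claim \ref{cl:M}$(i)$ and \eqref{eq:g}, the last two terms add up to at most $z(0.98Z+\varepsilon+z)\le gz$. Substituting $d_y=n_y+e_y$ in the definition of $\eta_y$, we are left with
\begin{equation}\label{eq:last}
g^2<\sum_{y\in M}x_y\bigl(2g_y-n_y-C_0\omega_m(y)+2\beta_ys_y-\varepsilon s_y\ell_y\bigr).
\end{equation}
Since $x(H)\le\omega$ and $Z\le4$, the bounds \eqref{eq:g} give
\[
\sum_{y\in M}x_y(2g_y-n_y)\le2gZ+2\omega-Z(Z-\omega)\le g^2-(g-Z)^2+6\omega .
\]
On the other hand, $(K\cap N[y])\cup\{y\}$ is a clique for every $y$. By Claim \ref{cl:basic}$(i)$,
\[
\sum_{y\in M}x_yC_0\omega_m(y)\ge\Lambda\sum_{y\in M}x_y\,x(K\cap N[y])=\Lambda\sum_{v\in K}x_vn_v\ge\Lambda\omega(Z-\omega)\ge6\omega .
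\]
Inserting these two estimates in \eqref{eq:last} proves the claim.
\end{proof}

The left side in Claim \ref{cl:final} is non-negative, so some vertex of $M$ is not $\tau$-trapped. We finish by showing that all of them are.

The right side in Claim \ref{cl:final} is at most $8\beta=8\varepsilon\theta^2$, and $s_y\ge\frac1{10}$ on $M$. Hence $g=Z+O(\theta)$. Since $\log t\ge1-1/t$, we also have
\[\sum_{y\in M}\bigl(x_y-\min\{x_y,m_y\}\bigr)\le\sum_{y\in M}x_y\ell_y=O(\theta).\]
Let $M'$ consist of the vertices $v\in M\setminus H$ with $M\not\subseteq N[v]$. The set $M\setminus M'$ is a union of two cliques, so its mass is at most $2\omega$. Thus $\sum_{v\in M'}\min\{x_v,m_v\}=Z+O(\theta)$. For $v\in M'$, Claim \ref{cl:M}$(ii)$ gives $s_v=g_v+e_v\le Z+O(\theta)$.

Let $\nu$ be the probability vector on $M'$ proportional to $\min\{x_v,m_v\}$. Then $\nu_v\le(1+O(\theta))m_v/s_v$ for all $v$. Since $x(M\setminus N[y])\le\omega$, we also have $\nu(N[y])\ge1-O(\theta)$ for every $y\in M$. As $\theta$ is small in terms of $\tau$, every vertex of $M$ is $\tau$-trapped. This contradiction proves Theorem \ref{thm:tech}.
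\end{proof}

\section{A proof of the weighted localized Caro--Wei bound}\label{sec:demands}

We first translate trapped vertices into attached ones.

\begin{lemma}\label{lem:attached}
For every $\delta>0$ there is $\tau\in(0,1)$ such that the following holds. If $m_v/s_v\le1/(\deg(v)+1)$ for all $v$, then every $\tau$-trapped vertex is $\delta$-attached.
\end{lemma}

\begin{proof}
Let $\tau=\kappa^4$ with $\kappa$ small, and let $y$ and $\nu$ satisfy \eqref{eq:trapped}. Then
\[
\sum_{uv\in E}(\nu_u-\nu_v)^2=\sum_u(\deg(u)+1)\nu_u^2-\sum_u\nu_u\,\nu(N[u])\le2\tau .
\]
Since $\sum_u\nu_u=1$, some $u$ with $a=\nu_u>0$ satisfies $\sum_{v\in N[u]}(\nu_v-a)^2\le4\tau a$. Let
\[Q=\{v:|\nu_v-a|\le\kappa a\}\subseteq\supp(\nu).\]
For $v\notin Q$ we have $\nu_v\le2|\nu_v-a|/\kappa\le2(\nu_v-a)^2/(\kappa^2a)$. So $\nu(N[u]\setminus Q)\le8\kappa^2$, and $\nu(Q)\ge1-9\kappa^2$. It follows that $a|Q|=1+O(\kappa)$.

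By \eqref{eq:trapped}, each $v\in Q$ satisfies $|N[v]|\le(1+\tau)/\nu_v\le(1+O(\kappa))|Q|$. Each $v\in Q\cup\{y\}$ satisfies $|Q\setminus N[v]|\le\tau/((1-\kappa)a)=O(\kappa)|Q|$. For $\kappa$ small in terms of $\delta$, the set $Q$ is therefore a $\delta$-almost-clique to which $y$ is attached.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:stability}]
Given $\delta$, take $\tau$ from Lemma \ref{lem:attached} and $\beta,C_0$ from Theorem \ref{thm:tech}. Put
\[C=C_0+\tfrac14C_0^2,\qquad D_v=\deg(v)+1+Cc(v).\]
Let $w$ be positive, and set $s_v=\sqrt{w_v}$ and $m_v=s_v/D_v$. For each $v$, choose a clique $K_v\ni v$ with $m(K_v)=\omega_m(v)$. For $u\in K_v$, the AM--GM inequality gives
\[
C_0m_vm_u=C_0m_v^2+C_0m_v(m_u-m_v)\le Cm_v^2+\max\{m_u-m_v,0\}^2 .
\]
Sum this over all $v$ and $u\in K_v$. We have $|K_v|\le c(v)$, and each edge contributes to the last term in at most one direction. Hence
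\[
C_0\sum_vm_v\omega_m(v)\le\sum_vCc(v)m_v^2+\sum_{uv\in E}(m_u-m_v)^2 .
\]
Adding the identity
\[\sum_vm_v\,m(N[v])=\sum_v(\deg(v)+1)m_v^2-\sum_{uv\in E}(m_u-m_v)^2\]
and applying Theorem \ref{thm:tech}, we obtain
\[
\alpha_w(G)\ge2\sum_v\bigl(2(1+\beta_v)s_vm_v-D_vm_v^2\bigr)=\sum_v\frac{(2+4\beta_v)w_v}{D_v}.
\]
By Lemma \ref{lem:attached}, $\beta_v=\beta$ whenever $v$ is not $\delta$-attached. Continuity extends the resulting bound to all non-negative $w$, and Theorem \ref{thm:duality} gives Theorem \ref{thm:stability} with $\rho=4\beta$. Fixing $\delta=\frac12$ gives Theorem \ref{thm:main}.
\end{proof}

\section{Sharpness}

Complete graphs show that Theorem \ref{thm:main} fails for $C<1$. The next result shows that its numerator is optimal, and that the clique term in Theorem \ref{thm:MS} cannot be replaced by the diagonal term of \eqref{eq:AKP}.

\begin{proposition}\label{prop:sharp}
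Let $C\ge1$ and $\rho>0$.
\begin{enumerate}[$(i)$]
\item Some graph $G$ satisfies $\alpha(G)<\sum_v(2+\rho)/(\deg(v)+1+Cc(v))$.
\item Some graph $G$ and positive vectors $w,x$ satisfy
\[\alpha_w(G)\cdot x^\top\bigl(I+A(G)+C\diag(c(v))\bigr)x<2\Bigl(\sum_v\sqrt{w_v}\,x_v\Bigr)^2 .\]
\end{enumerate}
\end{proposition}

\begin{proof}
By Erd\H{o}s \cite{Erdos}, there are triangle-free graphs of order $n$ with independence number $h=o(n)$. Let $R_n$ be the complement of such a graph, so that $\alpha(R_n)\le2$ and $\omega(R_n)=h$. For $G=R_n$, the sum in $(i)$ is at least $(2+\rho)n/(n+Ch)$, which exceeds $2$ for large $n$.

For $(ii)$, let $G$ be the join of $K_h$ and $R_n$, and put $t=1/(10C)$. Set $w_v=2$ and $x_v=t/h$ on $K_h$, and set $w_v=1$ and $x_v=1/n$ on $R_n$. Then $\alpha_w(G)=2$ and $c(v)\le2h$ for all $v$. For large $n$, the quadratic form is at most
\[(1+t)^2+2Ct^2+\frac{2Ch}{n}<(1+\sqrt2\,t)^2=\Bigl(\sum_v\sqrt{w_v}\,x_v\Bigr)^2 .\qedhere\]
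\end{proof}

\section{Open problems}

The main problem is to reduce $C$ to $1$ in Theorem \ref{thm:main}. The following special case seems the natural next step.

\begin{conjecture}
There is $\varepsilon>0$ such that Conjecture \ref{conj:KP} holds for all graphs with $c(v)\le\varepsilon\deg(v)$ for every vertex $v$.
\end{conjecture}

For these graphs, Theorem \ref{thm:stability} falls short only at vertices attached to almost-cliques, and there only by a factor $1-O(c(v)/\deg(v))$. In our proof the loss arises because the maximizer $x$ may give a clique much more mass than $m$ does. The term $C_0\omega_m(v)$ must cover this in Claim \ref{cl:final}.

It would also be useful to have a proof of Theorem \ref{thm:MS} that avoids regularity and gives a moderate constant. By the computation in Section \ref{sec:demands}, the value $C_0=1$ would give Theorem \ref{thm:main} with $C=\frac54$.

\end{document}
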